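# Exact Regret Rates for Dynamic Pricing with Finite Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Lin and Slivkins showed that, in dynamic pricing with i.i.d. values, menus with two options match full feedback up to polylogarithmic factors. We determine the minimax regret up to constants, for every menu size $m\ge2$. Over all value distributions it is $\Theta\big(\sqrt{T(1+\log^2T/m)}\big)$. Thus two options give $\Theta(\sqrt T\log T)$, and order $\log^2T$ options are necessary and sufficient to match full feedback. We also obtain exact rates for every positive interval dimension, for constant curvature, and for monotone hazard rates.

## 1. Problem and results

In each of $T$ rounds a seller offers a menu of at most $m$ options, each consisting of an allocation probability and a payment. A buyer with a fresh value $v\sim F$ on $[0,1]$ picks a utility-maximizing option or nothing, breaking ties toward larger allocation. The seller sees only this choice. Write
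$$D(p)=\Pr[v\ge p],\qquad R(p)=pD(p),\qquad g(p)=R(p^*)-R(p),$$
where $p^*$ maximizes $R$. We call $g(p)$ the *gap* of $p$. Regret is $TR(p^*)$ minus expected revenue.

Following [DLS], put
$$N(\Delta)=\left\lceil \frac{\operatorname{diam}\{p:g(p)\le\Delta\}}{\Delta}\right\rceil,\qquad V_T(F)=\sup_{0<\Delta\le1}\min\{T\Delta,N(\Delta)\}.$$
We consider three kinds of classes.

- *Interval dimension $d$ with multiplier $C$:* the class $\mathcal F_{d,C}$ on which $N(\Delta)\le C\Delta^{-d}$ for $\Delta\in(0,1]$. Every distribution lies in $\mathcal F_{1,2}$.
- *Curvature $\kappa\in(0,2)$:* $g(p)\ge\kappa(p-p^*)^2$ for all $p$. This class is contained in $\mathcal F_{1/2,\,1+2/\sqrt\kappa}$.
- *Monotone hazard rate (MHR):* $F$ has a density $f$ and $f/D$ is nondecreasing.

### Previous results

The table shows the orders of minimax regret for $m=2$. Unattributed earlier bounds are from [DLS, Theorems 3.4, 3.5 and 4.1].

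| Class | Best previous upper bound | Previous lower bound | This paper (tight) |
|---|---|---|---|
| All | $\sqrt T\log^{3/2}T$ [Z] | $\sqrt T$ | $\sqrt T\log T$ |
| MHR | $T^{1/3}\log^4T$ | $T^{1/3}$ | $T^{1/3}$ |
| Curvature $\kappa$ | $T^{1/3}\log^4T$ | $T^{1/3}$ | $T^{1/3}\log^{4/3}T$ |
| Dimension $d\in(0,1)$ | $T^{\frac d{d+1}}\log^5T$ | $T^{\frac d{d+1}}$ | $T^{\frac d{d+1}}\log^{\frac2{d+1}}T$ |

For general distributions, [DLS] prove $O(\sqrt T\log^4T)$ and the instance-wise bound $O(V_T(F)\log^5T)$. Zuo's bound [Z] holds even for adversarial values. Zuo also proves an $\Omega(\sqrt T\log T)$ lower bound for a closely related two-point problem with threshold losses [Z, Theorem 3]. For MHR distributions with fully observed values, Jin, Tang, Wang and Zhang [JTWZ] removed the logarithmic factor from the sample complexity.

### New results

**Theorem 1.** Fix $d\in(0,1]$ and $C\ge2$. For all sufficiently large $T$ and all $2\le m\le\infty$, the minimax regret over $\mathcal F_{d,C}$ is
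$$\Theta\left(T^{\frac d{d+1}}\Big(1+\frac{\log^2T}{m}\Big)^{\frac1{d+1}}\right),$$
with constants depending only on $d$ and $C$. For curvature $\kappa$ the same formula holds with $d=1/2$ and constants depending on $\kappa$.

One algorithm, which knows only $T$ and $m$, attains all these bounds. It also has regret $O(V_T(F)\log^4T)$ on every $F$.

**Theorem 2.** For every $m\ge2$, the minimax regret over MHR distributions is $\Theta(T^{1/3})$.

The main contribution is the upper bound of Theorem 1, which rests on the recursive selection procedure of Lemma 5. Theorem 2 uses a separate algorithm. Our lower bound is a continuous version of Zuo's hidden-path construction. Its case $m=2$, $d=1$ transfers his result to pricing, while the dependence on $m$ and $d$ is new. Our upper bounds concern i.i.d. values only.

## 2. Preliminaries

Throughout, $K$ denotes a sufficiently large absolute constant, $T$ is large, and $\Lambda=\lceil\log_2T\rceil$. Define
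$$\psi(x)=x\log(eT/x)\quad(0<x\le T),\qquad \psi(x)=T\quad(x>T).$$
This function is nondecreasing, concave and subadditive.

We use two facts about menus [DLS, Lemmas 3.1 and A.3].

**(M1)** Given $m$ prices $p_i$ with positive weights $\omega_i$ summing to one, some size-$m$ menu reveals every $\mathbf 1[v\ge p_i]$ and earns $\sum_i\omega_iR(p_i)$.

**(M2)** For every menu there is a random posted price, depending only on the menu, that earns at least as much from every value.

In (M1) we give weight $1-1/T$ to one price, the *paid* price. Up to an additive $1$ in regret, a round then costs the gap of the paid price, and the other $m-1$ thresholds are free.

A *duel* between $a$ and $b$ observes $X=b\mathbf 1[v\ge b]-a\mathbf 1[v\ge a]$, whose mean is $R(b)-R(a)$. For $a<b$,
$$aF([a,b))=R(a)-R(b)+(b-a)D(b).\tag{1}$$
Since $\mathbb EX^2=a^2F([a,b))+(b-a)^2D(b)$, this gives
$$R(b)\le R(a)+(b-a),\qquad \mathbb EX^2\le|R(a)-R(b)|+|a-b|.\tag{2}$$

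We use Bernstein's inequality in maximal form. If independent centered variables are bounded by $\beta$ and have total variance at most $\sigma^2$, then some partial sum exceeds $t$ in absolute value with probability at most $2\exp\big(-t^2/(2\sigma^2+2\beta t/3)\big)$.

**Lemma 3.** Let $|a-b|\le w$, $\theta=R(b)-R(a)$, $0<\eta\le1$ and $\lambda\ge1$. With probability at least $1-e^{-\lambda}$, the mean $\hat\theta$ of $n=\lceil K\lambda(w+\eta)/\eta^2\rceil$ duels satisfies $|\hat\theta-\theta|\le(|\theta|+\eta)/2$.

*Proof.* Put $y=|\theta|+\eta$. By (2), the exponent in Bernstein's inequality has size $\Omega(ny^2/(y+w))$, and $y^2/(y+w)\ge\eta^2/(\eta+w)$. ∎

## 3. Selecting a good price in a tree

A *cell* is a dyadic interval $J=[i2^{-k},(i+1)2^{-k})\subseteq[0,1)$, and $|J|$ is its width. A *tree of height $h\ge1$* consists of a root cell $I$, a nonempty set of leaf cells $h$ levels below it, and all cells in between.

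Each leaf carries a price in that leaf, its *label*. Each internal cell $J$ carries a price $a_J\in J$, its *anchor*. In this section all accuracy parameters are at most the leaf width, and we assume:

**(A)** A duel between two anchors or labels lying in an internal cell $J$ has second moment at most $31|J|$.

Every duel below is *charged* to an internal cell $J$. It compares the paid price $a_J$ with another anchor or label in $J$. If $n_J$ duels are charged to $J$, the *load at depth $k$* is
$$\Big(2^{-k}\sum_{J\text{ at depth }k}(n_J/|J|)^2\Big)^{1/2}.$$
The *load* of a procedure is the maximum over depths. All our load bounds hold deterministically.

Load at a given depth is subadditive. Also, if we run procedures of load at most $\mathcal L$ under at most $\rho2^k$ cells of depth $k$, the load seen from the root is at most $\sqrt\rho\,\mathcal L$.

The first lemma is a pathwise version of the segment-tree estimator of [DLS].

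**Lemma 4 (survey).** For each cell $J$ fix a label $x_J\in J$, and let $\lambda\ge1$. With load $O(h\lambda/\eta^2)$ one can estimate all the differences $R(x_J)-R(a_I)$ so that, for each root-to-leaf path and each $u\ge1$,
$$\Pr[\text{some error on the path exceeds }u\eta]\le e^{-u\lambda}.$$

*Proof.* Within this proof, put $a_J=x_J$ at leaves. At each internal $J$, duel $a_J$ against $x_J$ and against the anchor of each child, $\lceil Kh\lambda|J|/\eta^2\rceil$ times each. This has the stated load.

To estimate $R(x_J)-R(a_I)$, add the empirical differences along the chain of anchors from $I$ to $J$, and then add the last link from $a_J$ to $x_J$.

Along a path, the chain errors are partial sums of independent centered variables. Their total variance is at most $31\eta^2/(K\lambda)$. Each is bounded by $2\eta/(Kh\lambda)$, because $|J|\ge\eta$. So some chain error exceeds $u\eta/2$ with probability at most $2e^{-\Omega(Ku\lambda)}$. Each of the $h$ last links has error above $u\eta/2$ with probability at most $2e^{-\Omega(Khu\lambda)}$. A union bound finishes the proof. ∎

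A knockout tournament with accuracy $\eta/h$ at each level has load of order $h^2/\eta^2$. The next lemma saves a factor of $h$. It splits the tree at half its height and arranges that the main errors of the two halves are never added together.

**Lemma 5 (selection).** Let $h$ be a power of two and $\lambda\ge20$. There is a procedure $\mathrm{Select}(\eta,\lambda)$ of load at most $K_1h\lambda/\eta^2$, with $K_1$ absolute, that returns a label. With probability at least $1-e^{-\lambda}$, its revenue is within $\eta$ of that of the best label.

*Proof.* For $h=1$, survey with parameters $(\eta/2,\lambda+1)$ and return the empirically best label.

For $h\ge2$, put $\lambda'=\lambda+2\le1.1\lambda$, $\rho=10^{-6}$ and $n=2^{h/2}$. Call the cells at depth $h/2$ *middle cells*. There are at most $n$ of them. Each step uses fresh values.

1. Under every middle cell $J$, run $\mathrm{Select}(0.8\eta,\lambda')$, obtaining $y_J$.
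2. Survey the top half of the tree, with leaf labels $y_J$ and parameters $(\eta/20,\ \lambda'+\log(1/\rho))$. Rank the middle cells by decreasing estimate. Let $S$ be the first $\lfloor\rho n\rfloor$ cells and $S^+$ the first $\lfloor\rho n\rfloor+1$, taking all cells if there are fewer. Let $y=y_J$ for a uniformly random $J\in S^+$.
3. Under every $J\in S$, run $\mathrm{Select}(0.1\eta,\lambda')$, obtaining $y'_J$.
4. On the tree with root $I$, leaves $S$ and labels $y'_J$, run $\mathrm{Select}(0.8\eta,\lambda')$, obtaining $y'$. If $S$ is empty, put $y'=y$.
5. Estimate $R(y)-R(a_I)$ and $R(y')-R(a_I)$ within $\eta/20$, each with failure probability $e^{-\lambda'}$. Return the empirically better price. This takes $O(\lambda|I|/\eta^2)$ duels.

*Correctness.* Let the best label have revenue $R^\circ$ and lie in the middle cell $J^\circ$.

Suppose $J^\circ\in S$. Then $R(y')\ge R^\circ-0.9\eta$, unless step 3 fails at $J^\circ$ or step 4 fails.

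Suppose $J^\circ\notin S$. Then $|S^+|>\rho n$, and every member of $S^+$ has an estimate at least that of $J^\circ$. Call a middle cell *bad* if its survey error exceeds $\eta/20$. The expected number of bad cells is at most $\rho ne^{-\lambda'}$. Hence
$$\Pr[J^\circ\notin S\text{ and the sampled cell is bad}]\le e^{-\lambda'}.$$
(This counting argument is the one used in median elimination [EMM].) If neither the sampled cell nor $J^\circ$ is bad, and step 1 succeeds at $J^\circ$, then
$$R(y)\ge R(y_{J^\circ})-0.1\eta\ge R^\circ-0.9\eta.$$

Step 5 loses at most $0.1\eta$ unless one of its two estimates fails. We have listed seven failure events, of total probability at most $7e^{-\lambda'}\le e^{-\lambda}$.

*Load.* Measure load in units of $h\lambda/\eta^2$. By induction, steps 1 and 4 each have load at most $\frac{1.1}{2\cdot0.64}K_1\le0.86K_1$. Step 3 has load at most $\sqrt\rho\cdot\frac{1.1}{2\cdot0.01}K_1=0.055K_1$.

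Depths $k\ge h/2$ are charged only by steps 1 and 3, for a total of at most $0.915K_1$. Depths $k<h/2$ are charged only by steps 2, 4 and 5, for a total of $0.86K_1+O(1)$. Both are at most $K_1$ when $K_1$ is large enough. ∎

To keep the paid prices near-optimal, we need a good price in every cell.

**Lemma 6 (champions).** Let $h\le\Lambda$ and $\lambda\ge20$. With load $O(\Lambda\lambda/\epsilon^2)$ one can choose for every cell $J$ a label $x_J\in J$, its *champion*, with the following guarantee. For each fixed label $x$, with probability at least $1-2e^{-\lambda}$,
$$R(x_J)\ge R(x)-7\epsilon\quad\text{for all cells }J\ni x.$$

*Proof.* The champion of a leaf is its label. For $s=1,\dots,h$, let $q=q(s)$ be the largest power of two dividing $s$. For each cell at height $s$, run Select on the $q$ levels below it, using the champions at height $s-q$ as labels. The parameters are
$$\eta_q=\epsilon(q/\Lambda)^{1/4},\qquad\lambda_q=\lambda+2\log(\Lambda/q).$$

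At most $\Lambda/q$ heights use a given $q$. So all calls at cells containing $x$ succeed, except with probability $\sum_q(\Lambda/q)e^{-\lambda_q}\le2e^{-\lambda}$. The sequence $s\to s-q(s)\to\dots\to0$ uses each $q$ at most once, so the total loss is at most $\sum_q\eta_q\le7\epsilon$.

Different heights with the same $q$ charge disjoint ranges of depths. The load is therefore at most
$$\sum_q\frac{K_1q\lambda_q}{\eta_q^2}=\frac{K_1}{\epsilon^2}\sum_q\sqrt{q\Lambda}\,\big(\lambda+2\log(\Lambda/q)\big)=O(\Lambda\lambda/\epsilon^2).\qquad∎$$

## 4. The upper bound in Theorem 1

### 4.1 The algorithm

If $m\le8$, put $M=4$. Otherwise let $M$ be the largest even integer at most $\min\{(m-1)/2,\Lambda^2\}$. Then $4\le M\le\Lambda^2$ and $\Lambda^2/M=O(1+\Lambda^2/m)$.

Phase $j=1,2,\dots$ works at accuracy $\epsilon=\epsilon_j=2^{-j}$. It starts with:

- *roots* of a common width $w_j\ge2\epsilon$, lying among $M$ consecutive cells;
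- under each root, a tree of *live* cells with leaves of width $2\epsilon$ (possibly just the root);
- an anchor in every live cell, which for a leaf is its left endpoint;
- an *incumbent* price $z_{j-1}$.

Initially the only cell is $[0,1)$, and $z_0=0$. To *halt* means to post the current incumbent forever.

Put $B_j=\Lambda^2w_j/\epsilon_j^2$, and halt if $B_j>T$. Otherwise put $\lambda_j=20+2\log(T/B_j)$, a confidence schedule in the style of [AB], and do the following.

1. **Screen.** Split every leaf in two. For each new cell with left endpoint $\ell>0$, estimate $\theta=R(\ell)-R(\ell-\epsilon)$ by Lemma 3, with $w=\eta=\epsilon$ and failure probability $T^{-3}$. One of these two prices is the parent's anchor; charge the duels to the parent. Discard the cell if $\hat\theta<-2\epsilon$. All other new cells *pass* and are labeled by their left endpoints.
2. **Select.** Under each root, compute champions $x_J$ by Lemma 6 with parameters $(\epsilon,\lambda_j)$.
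3. **Evaluate.** Under each root, survey the champions with parameters $(\epsilon,\lambda_j)$. Also estimate $R(x_I)-R(z_{j-1})$ for all roots $I$ by Lemma 8 below, and call these estimates $U_I$. For $J$ under $I$, let $U_J$ be $U_I$ plus the survey estimate at $J$ minus the survey estimate at $I$. Thus $U_J$ estimates $R(x_J)-R(z_{j-1})$.
4. **Prune.** Discard every $J$ with $U_J<-11\epsilon$. Let $z_j$ be the champion of the surviving root with the largest $U_I$. The champions become the new anchors.
5. **Zoom.** If the surviving roots lie among $M/2$ consecutive cells, their live children become the roots, and $w_{j+1}=w_j/2$. Otherwise $w_{j+1}=w_j$.

Discarding a cell also discards its descendants and any ancestor left without a live descendant of width $\epsilon$. If nothing remains, halt with incumbent $z_{j-1}$.

For $m\le8$, run all duels one after another using size-2 menus. The paid price is the anchor of the charged cell, or $z_{j-1}$ when computing the $U_I$.

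For $m\ge9$, always pay $z_{j-1}$, give each root two free thresholds, and process the roots in parallel within each step. Each root's procedure still sees fresh i.i.d. values. We never use independence between roots.

We have $B_{j+1}/B_j\in\{2,4\}$. Hence there are at most $\Lambda$ phases, all tree heights are at most $\Lambda$, and $\sum_jB_j\lambda_j=O(T)$.

### 4.2 Screening and comparison of roots

For the analysis, let the algorithm run past round $T$ until it halts, and then for $T$ more rounds. Gaps are nonnegative, so this only increases the cost.

At most $2T$ cells are ever screened. If a screening estimate violates the bound of Lemma 3, we stop the analysis there and charge regret $T$. This contributes $O(1)$ in expectation. So we may assume below that all screening estimates made so far are accurate.

**Lemma 7.** A new cell whose closure contains $p^*$ passes. If $a,b$ are anchors, labels or the incumbent in phase $j$, and $r\ge\max\{|a-b|,2\epsilon\}$, then $|R(a)-R(b)|\le30r$. In particular, (A) holds.

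*Proof.* By (2), always $\theta\le\epsilon$. If the closure contains $p^*$, then $g(\ell)\le\epsilon$, so $|\theta|\le\epsilon$ and $\hat\theta\ge-2\epsilon$.

If a cell passes and $\theta<0$, then $-2\epsilon\le\hat\theta\le(\theta+\epsilon)/2$. So every cell $J$ that passed its test, in any phase, has $|\theta|\le5|J|$.

The prices $a,b$ are left endpoints of cells of width at most $2\epsilon$ which passed, as did all their ancestors. (Count $[0,1)$ as passed.) We may assume $r\le1$. Take the power of two $s\in[r,2r)$. The two ancestors of width $s$ are equal or adjacent, so the revenues at their left endpoints differ by at most $5s$.

On descending from either ancestor, the left endpoint moves only on entering a right child $J$, and the revenue then changes by at most $5|J|$. Each descent contributes at most $5s$. The total is $15s\le30r$, and (A) follows from (2). ∎

**Lemma 8.** In $O(B_j\lambda_j)$ rounds, paying $z_{j-1}$, one can compute the root estimates $U_I$ so that, for every $u\ge1$, their largest error exceeds $u\epsilon$ with probability at most $e^{-u\lambda_j}$.

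*Proof.* The incumbent and the root champions all lie in the roots of the previous phase (in $[0,1)$ if $j=1$). So they span an interval $[a,b]$ of length at most $r=2Mw_j$. Put $n=\lceil Kr\lambda_j/\epsilon^2\rceil=O(B_j\lambda_j)$.

If $m\le8$, use $n$ duels for each of the at most four roots. Each duel has variance at most $31r$, and Bernstein's inequality applies.

If $m\ge9$, put all these prices in one menu for $n$ rounds. Let $\mu=F([a,b))$. By (1) and Lemma 7, $a\mu\le31r$, so
$$b^2\mu\le2a^2\mu+2(b-a)^2\le64r.$$
The empirical version of $R(p)-R(a)$ is $(p-a)\hat D(a)-p\hat F([a,p))$.

Let $Z$ count the values in $[a,b)$, and let $t\ge1$. Each of the following holds with probability at least $1-e^{-t}/3$:

- $|\hat D(a)-D(a)|=O(\sqrt{t/n})$, by Hoeffding's inequality.
- $|Z/n-\mu|=O(\sqrt{\mu t/n}+t/n)$, by Bernstein's inequality.
- $\sup_{p\in[a,b]}\big|\hat F([a,p))-\frac Z{n\mu}F([a,p))\big|=O(\sqrt{Zt}/n)$. This is the Dvoretzky–Kiefer–Wolfowitz inequality conditional on $Z$, and is needed only if $\mu>0$.

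On these events $Z=O(n\mu+t)$, and all errors are $O(\sqrt{rt/n}+t/n)$. Take $t=u\lambda_j$. ∎

### 4.3 The cost of a phase

Under each root, phase $j$ has load $\mathcal L_j=O(\Lambda\lambda_j/\epsilon_j^2)$, screening included. By Cauchy–Schwarz, each root uses at most $\Lambda w_j\mathcal L_j$ duels. So the phase lasts $O(B_j\lambda_j)$ rounds in either implementation.

Let $e_J$ be the error of $U_J$ in phase $j$. Define
$$Y_j=11\epsilon_j+\max_{\text{roots }I}|e_I|+\Big(\frac1{\Lambda Mw_j}\sum_J|J|e_J^2\Big)^{1/2},$$
where the sum is over all evaluated cells. Put $Y_j=0$ if step 3 of phase $j$ is not reached. The widths of these cells sum to at most $(\Lambda+1)Mw_j$. Lemmas 4 and 8 therefore give
$$\mathbb E[Y_j^2\mid\text{history before phase }j]=O(\epsilon_j^2).\tag{3}$$
This holds whether or not any call to Select has succeeded.

Let $G_j=g(z_j)$, kept constant after halting. The pruning rule gives
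$$G_j\le G_{j-1}+Y_j,\qquad g(x_J)\le G_{j-1}+11\epsilon_j+|e_J|\quad\text{for every surviving }J.\tag{4}$$
We claim that, deterministically,
$$\text{cost of phase }j+1=O\big(B_j\lambda_j(G_{j-1}+Y_j)\big).\tag{5}$$

Note that $B_{j+1}\lambda_{j+1}\le4B_j\lambda_j$. For rounds paying $z_j$, the claim follows directly from (4). For rounds paying anchors we have $M=4$, and by (4) it remains to bound $\sum_Jn_J|e_J|$, where $n_J$ counts the duels of phase $j+1$. Cauchy–Schwarz gives
$$\sum_Jn_J|e_J|\le\Big(\sum_J\frac{n_J^2}{|J|}\Big)^{1/2}\Big(\sum_J|J|e_J^2\Big)^{1/2}\le\Lambda Mw_j\,\mathcal L_{j+1}Y_j=O(B_j\lambda_jY_j).$$
This proves (5).

If instead the algorithm halts because $B_{j+1}>T$, the final rounds cost $TG_j\le4B_jG_j$, which obeys the same bound. Phase 1 costs $O(B_1\lambda_1)$.

### 4.4 Summing the phases

Fix a nested chain of cells whose closures contain $p^*$. Call an executed phase *clean* if all earlier phases succeeded. A clean phase *succeeds* if:

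- the conclusion of Lemma 6 holds for the label of the chain's leaf;
- all survey errors along the chain in step 3 are at most $\epsilon$;
- all root errors are at most $\epsilon$.

We show by induction that a clean phase starts with the chain live and $G_{j-1}\le20\epsilon_j$. This is true for $j=1$. The chain's new leaf passes by Lemma 7, and its label has gap at most $\epsilon$. On success, all champions along the chain have gap at most $8\epsilon$ and $|e_J|\le3\epsilon$. So the chain survives, and $G_j\le10\epsilon_j=20\epsilon_{j+1}$. This completes the induction. On success we also have
$$g(x_I)\le G_{j-1}+12\epsilon_j\le32\epsilon_j\quad\text{for every surviving root }I.\tag{6}$$

A clean phase fails with conditional probability at most $4e^{-\lambda_j}\le(B_j/T)^2$. By (4) and (5), everything after a clean phase $j$ costs at most
$$O(T)\Big(20\epsilon_j+\sum_{i\ge j}Y_i\Big).$$
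By (3), this has conditional $L^2$ norm $O(T\epsilon_j)$. By Cauchy–Schwarz, a first failure in phase $j$ thus contributes $O(B_j\epsilon_j)$ in conditional expectation. Applying (3) and (5) to the successful phases, we obtain
$$\mathrm{Reg}=O\Big(1+\mathbb E\sum_{j\text{ clean}}\epsilon_j\psi(B_j)\Big).\tag{7}$$

It remains to bound $w_j$. Put $\bar N(\epsilon)=\sup_{\Delta\ge\epsilon}N(\Delta)$. The ratio $w_j/\epsilon_j$ starts at $2$ and is unchanged when we zoom.

If a successful phase does not zoom, two surviving root champions are at distance at least $(M/2-1)w_j\ge Mw_j/4$. By (6), $Mw_j/4\le32\epsilon_jN(32\epsilon_j)$. Hence every clean phase has
$$w_j/\epsilon_j\le\max\{2,\ 256\bar N(\epsilon_j)/M\}.$$
Substituting in (7),
$$\mathrm{Reg}=O\Big(\Lambda^4+\sum_{j=1}^{\Lambda}\epsilon_j\,\psi\Big(\frac{\Lambda^2\bar N(\epsilon_j)}{M\epsilon_j}\Big)\Big).\tag{8}$$

For every $F$ we have $\min\{T\epsilon_j,\bar N(\epsilon_j)\}\le V_T(F)$ and $V_T(F)\ge1$. Each summand in (8) is therefore $O(\Lambda^3V_T(F))$, which gives $O(V_T(F)\log^4T)$.

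For $F\in\mathcal F_{d,C}$ we have $\bar N(\epsilon)\le C\epsilon^{-d}$. Put $\delta=\big(C\Lambda^2/(MT)\big)^{1/(1+d)}$. A summand with $\epsilon_j\le\delta$ is at most $T\epsilon_j$. Any other summand is at most
$$T\delta\,(\delta/\epsilon_j)^d\big(1+2\log(\epsilon_j/\delta)\big).$$
The sum is $O_d(T\delta)$, which also dominates $\Lambda^4$. This proves all upper bounds in Theorem 1. ∎

## 5. The lower bound in Theorem 1

### The instances

Let $r=\epsilon^{1-d}/8$, with $\epsilon$ so small that $L=\log(r/\epsilon)\ge16$. Put $W=[\frac12,\frac12+4r]$. Let $F_0$ have demand $D_0=1$ below $W$, $D_0(p)=1/(2p)$ on $W$, and $D_0=0$ above $W$. Its revenue is constant on $W$, and its density inside $W$ is at least $1/2$.

Let $\phi$ be one of the two profiles
$$\phi_1(s)=\frac1L\Big(\log\frac r{|s|+\epsilon}\Big)_+,\qquad\phi_2(s)=\Big(1-\frac{|s|}r\Big)_+.$$
Both have $\phi(0)=1$ and $\epsilon|\phi'|\le1/16$. Convexity on $[0,r]$ gives $\phi_1\le\phi_2$.

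For $x\in[\frac12+r,\frac12+3r]$, put
$$\xi_x(p)=\epsilon\phi(p-x)/p,\qquad D_x=D_0+\xi_x.$$
The function $\xi_x$ is continuous and supported in $W$, and $|\xi_x'|\le1/8+4\epsilon\le1/4$. So $D_x$ defines a distribution $F_x$ with density at least $1/4$ inside $W$.

The optimal price of $F_x$ is $x$. Its gap $g_x$ equals $\epsilon+\frac12-p$ below $W$ and $\epsilon+\frac12$ above $W$. On $W$,
$$g_x(p)\ge\epsilon\min\{1,|p-x|/r\}.\tag{9}$$

We check that $F_x\in\mathcal F_{d,2}$.

- For $\Delta<\epsilon$, (9) gives $N(\Delta)\le\lceil2r/\epsilon\rceil\le2\Delta^{-d}$.
- For $\epsilon\le\Delta\le\frac12$, the diameter is at most $4r+\Delta$, so $N(\Delta)\le1+\lceil\Delta^{-d}/2\rceil\le2\Delta^{-d}$.
- For $\Delta>\frac12$, $N(\Delta)\le2$.

For $d=1/2$ and small $\epsilon$, $F_x$ also has curvature $\kappa$. On $W$ we have $|p-x|\le3r$, so (9) gives $g_x(p)\ge\frac{64}9(p-x)^2$. Above $W$, $g_x\ge\frac12\ge\kappa(p-x)^2$. On $[0,\frac12]$ the gap is linear, so it remains to check the endpoint $p=0$. There $\kappa x^2\le\frac12$ for small $r$, since $\kappa<2$.

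### Information per round

Draw $x$ uniformly from its range. The buyer maximizes over at most $m+1$ affine functions of $v$. A size-$m$ menu therefore reveals only which of at most $m+1$ intervals contains $v$.

For such an interval $Q$, let $a<b$ be the endpoints of $Q\cap W$. Intervals meeting $W$ in length zero have the same probability under $F_0$ and $F_x$ and can be ignored. We have
$$F_x(Q)-F_0(Q)=\xi_x(a)-\xi_x(b),\qquad F_x(Q)\ge(b-a)/4,$$
and
$$|\xi_x(a)-\xi_x(b)|\le2\epsilon|\phi(a-x)-\phi(b-x)|+4\epsilon(b-a)\phi(b-x).$$

Take $\phi=\phi_1$. Then $|\phi(s)-\phi(s')|\le\big|\log|s/s'|\big|/L$, so
$$\int_{\mathbb R}\big(\phi(a-x)-\phi(b-x)\big)^2dx\le\frac{b-a}{L^2}\int_{\mathbb R}\log^2\Big|\frac y{y-1}\Big|\,dy=O\Big(\frac{b-a}{L^2}\Big).$$
Also $\int\phi^2\le\frac2{L^2}\int_0^r\log^2(r/s)\,ds=4r/L^2$. Therefore
$$\mathbb E_x\frac{(F_x(Q)-F_0(Q))^2}{F_x(Q)}=O\Big(\frac{\epsilon^2}{rL^2}\Big).$$
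Relative entropy is at most $\chi^2$ divergence. So for every menu, the laws $P_0,P_x$ of its observation satisfy
$$\mathbb E_x\,\mathrm{KL}(P_0\|P_x)=O(m\epsilon^{1+d}/L^2).\tag{10}$$
For $\phi=\phi_2$, even observing $v$ itself gives only
$$\mathrm{KL}(F_0\|F_x)\le4\int(\xi_x')^2=O(\epsilon^2/r)=O(\epsilon^{1+d}).\tag{11}$$

### Conclusion

Let $c>0$ be small, depending only on $d$.

- If $m\le\log^2T$, use $\phi_1$ and $\epsilon^{1+d}=c\log^2T/(mT)$. Then $L\ge\frac d3\log T$ for large $T$.
- Otherwise use $\phi_2$ and $\epsilon^{1+d}=c/T$.

Under $F_0$, the law of the menus does not depend on $x$. The chain rule and (10) or (11) thus bound the average relative entropy of the whole transcript by $1/8$. By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/4$.

Let $p_t$ be the random price that (M2) assigns to the menu of round $t$. Under $F_0$ it is independent of $x$, so $|p_t-x|\le r/4$ has probability at most $1/4$. Under $F_x$, averaged over $x$, this probability is at most $1/2$. Outside this event the gap is at least $\epsilon/4$. The average regret is therefore at least $T\epsilon/8$, which is the claimed rate. ∎

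## 6. Proof of Theorem 2

The lower bound is [DLS, Theorem 4.1(b)]. For the upper bound we combine duels with a three-point search in the style of [AFHKR]. An MHR distribution has log-concave $D$ and satisfies $D(p^*)\ge1/e$ [DLS, Lemma C.8].

**Localization.** Bisect $[0,1]$ for $\Lambda$ steps. At each midpoint, estimate $D$ within $1/10$ using $O(\log T)$ rounds, and move right if and only if the estimate is at least $1/4$. With probability at least $1-1/T$, the final left endpoint $\bar p$ has $D(\bar p)\ge1/8$ and $p^*\le\bar p+1/T$.

This costs $O(\log^2T)$. By (2), restricting to prices in $[0,\bar p]$ costs at most $1$ more. If $\bar p=0$ we are done. Otherwise divide all prices by $\bar p$; the original regret is at most the rescaled regret.

Now $D\ge1/8$ on $[0,1]$, so $R$ attains its maximum on $[1/8,1]$. There $R\in[1/64,1]$, and $\varphi=\log R=\log p+\log D$ is $1$-strongly concave.

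**Epochs.** Keep a window $[l,l+w]$, initially $[1/8,1]$. If $w\le1/T$, post $l$ forever, at a cost of at most $1$ relative to the best price in the window. Otherwise put
$$x_i=l+iw/4\quad(i=1,2,3),\qquad\theta_i=R(x_2)-R(x_i)\quad(i=1,3),\qquad\gamma=\max\{\theta_1,\theta_3\}.$$

Let $\tau=\max_{i=1,3}(\varphi(x_2)-\varphi(x_i))$. Strong concavity gives $\tau\ge w^2/32$, and concavity gives $\varphi\le\varphi(x_2)+2\tau$ on the window. Since $R\in[1/64,1]$, we have $\gamma\ge\tau/64$. Hence
$$\gamma=\Omega(w^2),\qquad\max_{\text{window}}R-R(x_2)\le128\gamma.\tag{12}$$

The epoch runs stages $s=1,2,\dots$, always paying $x_2$. Put $\eta=2^{-s}$ and $b_s=(w+\eta)/\eta^2$.

- If $b_s>T$, post $x_2$ forever.
- Otherwise estimate $\theta_1$ and $\theta_3$ by Lemma 3, each with failure probability $b_s/(20T)$. This takes $O(\psi(b_s))$ rounds. If some $\hat\theta_i>\eta/2$, choose one such $i$, delete the outer quarter beyond $x_i$, and end the epoch.

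**Cost of an epoch.** Charge each round its gap relative to the best price in the current window. Charge each deletion $T$ times the resulting decrease in the window's best revenue. Together these charges bound the regret.

A deletion with $\theta_i>0$ loses nothing, by concavity of $\varphi$. A deletion with $\theta_i\le0$ requires a failed estimate, and it loses at most $128\gamma$ because $x_2$ remains. So by (12), each stage that is reached costs $O(\gamma\psi(b_s))$ in expectation. This includes a final stage with $b_s>T$.

Let $s_0$ be the first stage with $\eta\le\gamma/3$. From $s_0$ on, accurate estimates trigger a deletion, so each stage is the last with probability at least $9/10$. We have $2b_s\le b_{s+1}\le4b_s$, and at most one reached stage has $b_s>T$. The expected cost of the epoch is therefore
$$O\big(\gamma\psi(b_{s_0})\big)=O\big(\gamma\psi(w/\gamma^2)+\log T\big).$$
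Using $\psi(x)\le2\sqrt{Tx}$, $\psi(x)\le4T^{1/4}x^{3/4}$ and $\gamma=\Omega(w^2)$, this is
$$O\big(\min\{\sqrt{Tw},\ (T/w)^{1/4}\}+\log T\big).$$

The width shrinks by a factor $3/4$ in each of $O(\log T)$ epochs. The two terms of the minimum meet at $w=T^{-1/3}$, where both equal $T^{1/3}$, and the minimum decays geometrically on either side. The total regret is $O(T^{1/3}+\log^2T)=O(T^{1/3})$. ∎
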